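\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}_1}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}

\begin{document}

\title{\textbf{Two falling balls: rapid mixing from an invariant contact form}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B\'alint and N\'emedy Varga that the flow of two falling balls mixes faster than any polynomial. The flow preserves a contact form, which comes from the scaling symmetry of free fall. Hence the temporal distance around a rectangle of stable and unstable manifolds is three times its area, and an elementary lower bound on such areas rules out resonances of the roof function. The mass parameter stays fixed throughout the argument, so the conclusion holds for every, rather than almost every, mass for which the return map has a Young tower with exponential tails.
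\end{abstract}

\section*{Introduction}

Few mechanical systems other than billiards are understood well enough for their rate of mixing to be estimated. One of them is Wojtkowski's system \cite{W} of two point masses that fall along a vertical half-line and bounce elastically off each other and off the floor. When the lower ball is the heavier one, the system is hyperbolic \cite{W} and ergodic \cite{LW}. For an open interval $I$ of masses, B\'alint, Borb\'ely and N\'emedy Varga \cite{BBNV} showed that a natural return map is modelled by a Young tower \cite{Y} with exponential tails.

In continuous time a tower is not enough, because the return times may resonate. Dolgopyat \cite{D2} showed for Axiom A flows that a weak non-resonance condition gives rapid, that is superpolynomial, mixing. Melbourne \cite{M1} carried this over to flows over Young towers, and a streamlined version is in \cite{BBM}. For a concrete system the task is to verify the non-resonance condition.

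B\'alint and N\'emedy Varga \cite{BNV} did this for almost every mass in $I$. They noted that the flow does not preserve the canonical form $p\,dq$, and looked instead for periodic orbits with a Diophantine ratio of periods. Their proof constructs a horseshoe and a sequence of long periodic orbits in it, and shows that the period ratios converge in the $C^1$ topology as functions of the mass.

We observe that a \emph{different} primitive of the symplectic form is preserved, so the flow is a contact flow after all. On the Poincar\'e section this is a two-line computation. The horseshoe, the long periodic orbits, the differentiation with respect to the mass and the Diophantine condition are then unnecessary, and the exceptional set of masses disappears. We use the same two external inputs as \cite{BNV}: the tower of \cite{BBNV}, and Melbourne's abstract criterion, in the form given in \cite{BBM}. None of the lemmas of \cite{BNV} is used.

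The way we exploit the contact form has known precedents. The expression of temporal distances by a contact form goes back to Katok and Burns \cite{KB}; see also \cite{L}. Dolgopyat \cite{D1} deduced rapid mixing from temporal distances. That a contact structure excludes resonances over a Young tower was pointed out by Melbourne \cite[Example 5.7]{M2}; see also \cite[Section 8.4]{BBM}. We do not quote these results, since in our setting there is a short direct argument. The new point, as far as we know, is that falling balls carry such a structure.

Section \ref{s:setup} recalls the system and its tower, and section \ref{s:results} states the results. Section \ref{s:areas} contains the proof, apart from a routine estimate on observables which is left to the Appendix. Section \ref{s:extension} treats other masses and explains where the invariant form comes from.

\section{Setup and notations}\label{s:setup}

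We follow \cite{BBNV,BNV}. The lower ball has mass $m\in(1/2,1)$ and the upper one has mass $1-m$. The gravitational acceleration is $1$ and the total energy is $1/2$. The section $\M$ consists of the states in which the lower ball is leaving the floor and will next hit the upper ball. If $v_1,v_2$ are the velocities, then in the coordinates
\[ h=\tfrac12 mv_1^2,\qquad z=v_2-v_1 \]
the section is a bounded region of $\{h>0,\ z<0\}$. Note that $v_2=z+\sqrt{2h/m}$ is a bounded, $\frac12$-H\"older function on $\M$.

Let $T:\M\to\M$ be the first return map and $\tau>0$ the return time. The map $T$ is invertible, preserves Lebesgue measure and is uniformly hyperbolic. Its domains of smoothness are the sets $R_n$, $n\ge0$, on which the lower ball hits the floor $n+1$ times up to and including the return. Let primes denote values at the image point, and put $\alpha=(1-m)(1-2m)$. On $R_n$ the laws of motion give
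\begin{gather}
h+h'=m+m\alpha z^2,\qquad z+z'=-2(n+1)v_1', \label{map}\\
\tau=v_1+(2n+1)v_1'+2(1-m)z. \label{roof}
\end{gather}

\begin{thm}[\cite{BBNV}]\label{tower}
The map $T$, with Lebesgue measure, is modelled by a Young tower with exponential tails
\begin{enumerate}
\item[(a)] for every $m$ in a certain open interval $I\subset(1/2,1)$;
\item[(b)] for every $m\in(1/2,1)$ for which $T$ has subexponential complexity.
\end{enumerate}
\end{thm}

We spell out this structure \cite{Y} in its usual symbolic form. The base $\Lambda$ of the tower is the intersection of a compact family of stable arcs with a compact family of unstable arcs. It contains disjoint sets $\Lambda_i$, indexed by a countable alphabet $A=\{1,2,\dots\}$, and $T^{r_i}$ maps $\Lambda_i$ across $\Lambda$ in the Markov fashion. Let $\sigma$ be the shift on $\Sigma=A^{\mathbb Z}$. We write $\omega=(a.x)$, where $a=(\omega_k)_{k<0}$ is the \emph{past} and $x=(\omega_k)_{k\ge0}$ is the \emph{future}. Each $\omega$ is the itinerary of exactly one two-sided orbit of the return map to $\Lambda$. Let $\pi\omega\in\Lambda_{\omega_0}$ be the point of this orbit at time zero, and put $r(\omega)=r_{\omega_0}$. There are $C>0$ and $\theta\in(0,1)$ such that the following hold.
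\begin{enumerate}
\item[(Y1)] $T^{r(\omega)}\pi\omega=\pi\sigma\omega$. The stable arc $S(x)$ through $\pi(a.x)$ depends only on $x$, and the unstable arc $U(a)$ only on $a$. These compact $C^1$ arcs meet only at $\pi(a.x)$, and they do so transversally. Two arcs of the same family are equal or disjoint, and $T^{r_{x_0}}S(x)\subset S(\sigma x)$.
\item[(Y2)] For $k\ge0$, the map $T^k$ is smooth near $S(x)$ and $T^{-k}$ is smooth near $U(a)$. The curves $T^kS(x)$ and $T^{-k}U(a)$ have length at most $C\theta^k$.
\item[(Y3)] There is an ergodic $\sigma$-invariant probability measure $\mu$ such that $\mu(r>k)\le C\theta^k$ and $\sum_{k\ge0}T^k_*\pi_*(\mu|_{\{r>k\}})$ is a multiple of Lebesgue measure. The one-sided shift with the marginal of $\mu$ is Gibbs--Markov: the logarithm of its Jacobian is uniformly H\"older on the cylinders of length one.
\end{enumerate}
Reading blocks of a fixed length as single letters preserves these properties and leaves the constants in (Y2) unchanged. Thus $\min r$ may be taken as large as we wish.

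Below, $C$ denotes constants that may change from line to line, and $\tau_k=\sum_{0\le l<k}\tau\circ T^l$. Birkhoff sums of other functions, over $T$ or over $\sigma$, are written in the same way.

\section{Statement of results}\label{s:results}

The motion in continuous time is the suspension flow $\Phi^t$ on
\[ \tM=\{(y,s): y\in\M,\ 0\le s<\tau(y)\},\qquad (y,\tau(y))\sim(Ty,0), \]
with normalized Lebesgue measure. Fix $\eta\in(0,1]$. For $f:\tM\to\mathbb R$ let
\[ \|f\|_\eta=\|f\|_\infty+\sup_{y\ne y',\,s}\frac{|f(y,s)-f(y',s)|}{|y-y'|^\eta},\qquad
\|f\|_{k,\eta}=\sum_{l=0}^k\|\partial_t^lf\|_\eta , \]
where $\partial_tf=\frac{d}{dt}f\circ\Phi^t|_{t=0}$ is the derivative along the flow.

\begin{defi}
The flow is \emph{rapid mixing} if for each $q\ge1$ there are $k$ and $C$ such that, for all $t>0$ and all $f,g$ of finite norm,
\[ \Bigl|\int f\cdot g\circ\Phi^t-\int f\int g\,\Bigr|\le C\|f\|_{k,\eta}\|g\|_{k,\eta}\,t^{-q}. \]
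\end{defi}

\begin{thm}\label{main}
The flow of two falling balls is rapid mixing for every $m\in I$.
\end{thm}

\begin{thm}\label{second}
The flow of two falling balls is rapid mixing for every $m\in(1/2,1)$ for which $T$ has subexponential complexity.
\end{thm}

In \cite{BNV} these statements are proved for almost every $m\in I$ and for almost every $m\in[2/3,1)$, respectively.

\section{Areas of rectangles}\label{s:areas}

\subsection{Outline of the strategy}

We first state the abstract criterion. Put $\gamma=\theta^{\eta/2}$ and give $\Sigma$ the metric $d(\omega,\omega')=\gamma^{\min\{|k|:\,\omega_k\ne\omega'_k\}}$. Let $\psi:\Sigma\to[1,\infty)$ depend only on the future, and let $\Sigma^\psi$ be the suspension of $(\sigma,\mu)$ with roof $\psi$. For functions on $\Sigma^\psi$, define $\|\cdot\|_k$ like $\|\cdot\|_{k,\eta}$, with $d(\omega,\omega')$ in place of $|y-y'|^\eta$.

\begin{defi}\label{approx}
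The roof $\psi$ has \emph{approximate eigenfunctions} on $Z=\{1,2\}^{\mathbb N}$ if the following holds for some $\vartheta\in(0,1)$. For every $\zeta>0$ there are $\xi>\zeta$, $C>0$ and an unbounded set of real numbers $b$, for each of which there are a constant $c$ and a function $u$ of the future, both of modulus one, such that
\begin{enumerate}
\item[(i)] $|u(x)-u(x')|\le C|b|\vartheta^N$ whenever $x$ and $x'$ share their first $N$ letters;
\item[(ii)] $|e^{ib\psi_n(x)}u(\sigma^nx)-c\,u(x)|\le C|b|^{-\zeta}$ for all $x\in Z$, where $n=\lfloor\xi\ln|b|\rfloor$.
\end{enumerate}
\end{defi}

\begin{thm}[{\cite[Theorem 3.1]{BBM}}]\label{criterion}
Let $\mu$ be as in (Y3). Suppose that $\psi\in L^q(\mu)$ for all $q<\infty$, that $|\psi(\omega)-\psi(\omega')|\le Cd(\omega,\omega')$ whenever $\omega_0=\omega_0'$, and that $\psi$ has no approximate eigenfunctions on $Z$. Then for each $q\ge1$ there are $k$ and $C$ such that the correlation of any $f,g$ on $\Sigma^\psi$ at time $t>1$ is at most $C\|f\|_k\|g\|_k\,t^{-q}$ in absolute value.
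\end{thm}

This is the case of the cited theorem in which the base is $\Sigma$, the stable leaves are the sets with a given future, and the transversal is the set with past $\dots111$.

After finding the invariant form, we represent $\Phi^t$ as a factor of such a suspension. Certain alternating sums of $\psi$ then turn out to be areas, and this shows that they tend to zero at an exponential rate and no faster. Approximate eigenfunctions would force these sums, multiplied by $b$, to lie extremely close to $2\pi\mathbb Z$, which will be a contradiction.

\subsection{The invariant form}

Set
\[ \kappa=-2mz>0,\qquad \beta=2h\,dz-z\,dh,\qquad\text{so that}\quad d\beta=3\,dh\wedge dz. \]

\begin{lem}\label{form}
Wherever the iterates involved are smooth,
\begin{enumerate}
\item[(a)] $\tau=\kappa+v_2-v_2\circ T$;
\item[(b)] $T^*\beta-\beta=d\kappa$;
\item[(c)] $\kappa+\kappa\circ T+\kappa\circ T^2\ge m$.
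\end{enumerate}
\end{lem}

\begin{proof}
(a) Substitute $(2n+1)v_1'=-z-z'-v_1'$ in \eqref{roof}.

(b) By \eqref{map}, $z+z'$ is a constant multiple of $\sqrt{h'}$, so $2h'\,d(z+z')=(z+z')\,dh'$. Using this and then $h'=m+m\alpha z^2-h$, we get
\[ 2h'\,dz'-z'\,dh'=z\,dh'-2h'\,dz=2h\,dz-z\,dh-2m\,dz. \]

(c) Otherwise $|z|+|z'|+|z''|<1/2$. Then \eqref{map} gives $v_1',v_1''<1/4$, so $h'+h''<m/16$. But $h'+h''=m+m\alpha z'^2>3m/4$, since $|\alpha|<1$.
\end{proof}

Let $\Gamma$ be an arc from $y$ to $y'$. If $T$ is smooth along it, (b) says that $\kappa(y')-\kappa(y)=\int_{T\Gamma}\beta-\int_\Gamma\beta$. Telescoping and using (Y2), we obtain
\begin{equation}\label{telescope}
\int_\Gamma\beta=
\begin{cases}
\sum_{l\ge0}\bigl(\kappa(T^ly)-\kappa(T^ly')\bigr)&\text{if }\Gamma\subset S(x),\\[3pt]
\sum_{l<0}\bigl(\kappa(T^ly')-\kappa(T^ly)\bigr)&\text{if }\Gamma\subset U(a).
\end{cases}
\end{equation}

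\subsection{The symbolic model}

This subsection is Sinai's standard reduction to a roof that depends only on the future; see \cite[Lemma 1.6]{Bo}. Let $\varphi(\omega)=\kappa_{r(\omega)}(\pi\omega)$. Write $\one$ and $\two$ for constant pasts or futures, and put $\omega^*=(\one.x)$ for $\omega=(a.x)$. Define
\[ \chi(\omega)=\sum_{k\ge0}\bigl(\varphi(\sigma^k\omega)-\varphi(\sigma^k\omega^*)\bigr)
=\sum_{l\ge0}\bigl(\kappa(T^l\pi\omega)-\kappa(T^l\pi\omega^*)\bigr), \]
and
\[ \psi=\varphi+\chi\circ\sigma-\chi. \]
Then $\psi(\omega)=\varphi(\omega^*)+\chi(\sigma(\omega^*))$, so $\psi$ depends only on the future. We have $\sup|\chi|+\sup|v_2|\le K$, where $K$ depends only on $m$ and the constants in (Y2). By Lemma \ref{form}(c) we may therefore pass to blocks and assume that $\varphi\ge3K+1$. Then $1\le\psi\le Cr$, and $\psi$ lies in every $L^q(\mu)$ by (Y3).

Suppose that $\omega=(a.x)$ and $\omega'=(a'.x')$ agree on $[-N,N]$, where $N\ge0$. Let $P=r_{\omega_{-N}}+\dots+r_{\omega_{-1}}$ and $Q=r_{\omega_0}+\dots+r_{\omega_N}$. The orbit of $\pi(a.x')$ shares a stable arc with that of $\pi\omega'$ at time $-P$, and an unstable arc with that of $\pi\omega$ at time $Q$. So by (Y2)
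\begin{equation}\label{close}
|T^l\pi\omega-T^l\pi\omega'|\le C(\theta^{P+l}+\theta^{Q-l}),\qquad -P\le l\le Q.
\end{equation}
Summing over $0\le l<r(\omega)$ gives $|\varphi(\omega)-\varphi(\omega')|\le C\theta^N$. In the first series for $\chi(\omega)-\chi(\omega')$, apply this bound to the pairs $\omega,\omega'$ and $\omega^*,\omega'^*$ when $k\le N/2$, and to the pairs $\omega,\omega^*$ and $\omega',\omega'^*$ when $k>N/2$. The result is
\begin{equation}\label{holder}
|\chi(\omega)-\chi(\omega')|+|\psi(\omega)-\psi(\omega')|\le C\theta^{N/2}\le C\gamma^N.
\end{equation}

Let $\hat\tau(\omega)=\tau_{r(\omega)}(\pi\omega)$ and $w=\chi+v_2\circ\pi$. By Lemma \ref{form}(a), $\psi=\hat\tau+w\circ\sigma-w$ and $\hat\tau>K$. Thus $(\omega,s)\mapsto(\omega,s+w(\omega))$ is a measure preserving conjugacy from $\Sigma^\psi$ to $\Sigma^{\hat\tau}$. By (Y1) and (Y3), the latter flow has $\Phi^t$ as a factor. Hence
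\[ \Pi:\Sigma^\psi\to\tM,\qquad \Pi(\omega,s)=\Phi^{s+w(\omega)}(\pi\omega,0) \]
preserves the measure and intertwines the flows. The following estimate is checked in the Appendix.

\begin{lem}\label{lift}
$\|f\circ\Pi\|_k\le C\|f\|_{k+1,\eta}$ for all $f$ and all $k\ge0$.
\end{lem}

\subsection{Temporal distances as areas}

For $j\ge1$ let $x^j$ be the future consisting of $j$ ones followed by twos. Writing $1^nx$ and $2^nx$ for $x$ preceded by $n$ ones or $n$ twos, put
\[ D_{j,n}=\psi_n(1^nx^j)-\psi_n(1^n\one)-\psi_n(2^nx^j)+\psi_n(2^n\one). \]
For $\ell=1,2$ the futures $\ell^kx^j$ and $\ell^k\one$ share their first $j+k$ letters. By \eqref{holder}, the \emph{temporal distance} $D_j=\lim_{n\to\infty}D_{j,n}$ exists, and
\begin{equation}\label{upper}
|D_j|\le C\gamma^j,\qquad |D_j-D_{j,n}|\le C\gamma^n.
\end{equation}

\begin{prop}\label{lower}
There are $c_0>0$ and $L>1$ such that $|D_j|\ge c_0L^{-2j}$ for all $j\ge1$.
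\end{prop}

\begin{proof}
Consider the four sequences
\[ \omega^1=(\one.\one),\quad\omega^2=(\one.x^j),\quad\omega^3=(\two.x^j),\quad\omega^4=(\two.\one), \]
and let $\Gamma_j$ be the closed curve that joins $\pi\omega^1,\dots,\pi\omega^4$ in this order along $U(\one)$, $S(x^j)$, $U(\two)$ and $S(\one)$. For a function $f$ on $\Sigma$ write $\Delta_kf=\sum_{\ell=1}^4(-1)^\ell f(\sigma^k\omega^\ell)$. Then $D_{j,n}=\sum_{k=-n}^{-1}\Delta_k\psi$, while $\Delta_k\psi=0$ for $k\ge0$. Moreover $\Delta_k\psi-\Delta_k\varphi=\Delta_{k+1}\chi-\Delta_k\chi$, and $\Delta_k\chi\to0$ as $|k|\to\infty$ by \eqref{holder}. Therefore
\begin{equation}\label{loop}
D_j=\sum_{k\in\mathbb Z}\Delta_k\varphi=\oint_{\Gamma_j}\beta .
\end{equation}
The last equality is \eqref{telescope}: the terms with $k\ge0$ give the two stable sides, and those with $k<0$ give the two unstable sides.

The points $p=\pi(\one.\one)\in\Lambda_1$ and $p'=\pi(\two.\two)\in\Lambda_2$ are distinct and periodic. So their orbits are asymptotic in neither direction of time, and $p\notin S(\two)\cup U(\two)$. The map $G=T^{r_1}$ fixes $p$ and is smooth near it. Choose $\varepsilon>0$ and $L>1$ such that the disc $B(p,\varepsilon)$ misses $S(\two)\cup U(\two)$, and $|Gy-p|\le L|y-p|$ on this disc. Then $G^j$ maps $B_j=B(p,\varepsilon L^{-j})$ into $B(p,\varepsilon)$, whereas it maps $S(x^j)$ into $S(\two)$. Hence $B_j$ misses both $S(x^j)$ and $U(\two)$.

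In particular, opposite sides of $\Gamma_j$ lie on different arcs, and $\Gamma_j$ is a Jordan curve by (Y1). Green's formula and \eqref{loop} show that $|D_j|$ is three times the area it encloses.

The only sides of $\Gamma_j$ that meet $B_j$ are the two issuing from $p$, and they lie on the fixed transversal $C^1$ arcs $S(\one)$ and $U(\one)$. If $\varepsilon$ is small enough, they cut $B_j$ into two pieces, each containing a sector of $B_j$ whose angle is bounded below independently of $j$. Since $p\in\Gamma_j$, one of the pieces lies inside $\Gamma_j$. The enclosed area is thus at least a constant times $L^{-2j}$.
\end{proof}

\begin{prop}\label{noapprox}
The roof $\psi$ has no approximate eigenfunctions on $Z$.
\end{prop}

\begin{proof}
Given a large $|b|$, let $j$ be the least integer with $C\gamma^j|b|\le1$, where $C$ is the constant in \eqref{upper}. With $\nu=2\ln L/\ln(1/\gamma)$, Proposition \ref{lower} gives $|b|^{-\nu}\le|bD_j|\le1$. Hence
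\begin{equation}\label{far}
|e^{ibD_j}-1|\ge\tfrac12|b|^{-\nu}.
\end{equation}

Suppose that $b$, $u$ and $n$ are as in Definition \ref{approx}. For $\ell=1,2$, apply (ii) at $\ell^nx^j$ and at $\ell^n\one$. By (i), the values of $u$ at these two points differ by at most $C|b|\vartheta^n$. So
\[ \Bigl|e^{ib(\psi_n(\ell^nx^j)-\psi_n(\ell^n\one))}-\frac{u(\one)}{u(x^j)}\Bigr|\le C\bigl(|b|^{-\zeta}+|b|\vartheta^n\bigr). \]
The quotient on the left does not depend on $\ell$. Comparing $\ell=1$ with $\ell=2$ and using \eqref{upper}, we find
\[ |e^{ibD_j}-1|\le C\bigl(|b|^{-\zeta}+|b|\vartheta^n+|b|\gamma^n\bigr). \]
Since $n\ge\zeta\ln|b|-1$, the right-hand side is $o(|b|^{-\nu})$ once $\zeta$ is chosen large enough. This contradicts \eqref{far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $m\in I$, Theorem \ref{tower}(a) provides (Y1)--(Y3). The roof $\psi$ lies in every $L^q(\mu)$, and it satisfies the remaining hypotheses of Theorem \ref{criterion} by \eqref{holder} and Proposition \ref{noapprox}. The correlations of $f,g$ equal those of $f\circ\Pi,g\circ\Pi$. By Lemma \ref{lift} they are at most $C\|f\|_{k+1,\eta}\|g\|_{k+1,\eta}\,t^{-q}$ for $t>1$. For $t\le1$ the bound is trivial.
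\end{proof}

\section{Extension of results}\label{s:extension}

\begin{proof}[Proof of Theorem \ref{second}]
The assumption $m\in I$ served only to provide the tower. Use part (b) of Theorem \ref{tower} in place of part (a).
\end{proof}

We finish by explaining the origin of $\beta$; the proofs above do not depend on this. Take any number of falling balls, with masses $m_i$, heights $q_i$ and velocities $v_i$. The equations of motion are invariant under $(q,v,t)\mapsto(c^2q,cv,ct)$, an instance of classical mechanical similarity \cite[\S10]{LL}. Contracting the symplectic form $\Omega=\sum m_i\,dv_i\wedge dq_i$ with the generator of this scaling gives
\[ \lambda=\sum_i m_i(v_i\,dq_i-2q_i\,dv_i),\qquad d\lambda=3\Omega. \]
On the vector field of the flow, $\lambda$ takes the value $\sum m_i(v_i^2+2q_i)$, which is twice the energy and so equals $1$. Thus, between collisions, the flow is the Reeb flow of $\lambda$ on the energy surface.

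Collisions preserve $\lambda$ as well. On the floor $q_1=0$, the term of the lowest ball vanishes. On $q_i=q_{i+1}$, the two terms concerned involve the velocities only through the conserved momentum $m_iv_i+m_{i+1}v_{i+1}$. For two balls, eliminating $q_2$ by means of the energy shows that the restriction of $\lambda$ to $\M$ is $\beta-dv_2$.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lift}]
Since $\partial_t(f\circ\Pi)=(\partial_tf)\circ\Pi$, it suffices to show that
\[ |f(\Pi(\omega,s))-f(\Pi(\omega',s))|\le C\|f\|_{1,\eta}\,\gamma^N \]
when $\omega$ and $\omega'$ agree on $[-N,N]$ with $N\ge1$. For the other pairs $d(\omega,\omega')\ge\gamma$, and the supremum norm is enough.

Put $y=\pi\omega$, $y'=\pi\omega'$ and $\delta=\theta^{N/2}$. Extend Birkhoff sums to $l<0$ by $\tau_l=-\tau_{-l}\circ T^l$, so that $\tau_l=\kappa_l+v_2-v_2\circ T^l$ for all $l$. Let $J$ be the range $-r_{\omega_{-1}}\le l\le r_{\omega_0}+r_{\omega_1}$. By \eqref{close}, $\sum_{l\in J}|T^ly-T^ly'|\le C\theta^N$. As $v_2$ is $\frac12$-H\"older, this and \eqref{holder} give
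\[ |\tau_l(y)-\tau_l(y')|\le C\delta\quad(l\in J),\qquad |w(\omega)-w(\omega')|\le C\delta. \]

The time $t=s+w(\omega)$ lies in $[-K,\hat\tau(\omega)+K]$. Since $\hat\tau>K$, there is an $l$ with $l,l+1\in J$ and $\tau_l(y)\le t<\tau_{l+1}(y)$. The positive numbers $\tau(T^ly)$ and $\tau(T^ly')$ differ by at most $C\delta$. So we can choose $s_1\ge0$, smaller than both, with $|t-\tau_l(y)-s_1|\le C\delta$. Then $\Pi(\omega,s)$ and $\Pi(\omega',s)$ are obtained from $(T^ly,s_1)$ and $(T^ly',s_1)$, respectively, by flowing for times at most $C\delta$ in absolute value. Consequently
\[ |f(\Pi(\omega,s))-f(\Pi(\omega',s))|\le C\delta\|\partial_tf\|_\infty+C\theta^{\eta N}\|f\|_\eta\le C\|f\|_{1,\eta}\,\gamma^N. \qedhere \]
\end{proof}

\end{document}
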